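\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bT}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\Epar}{E^{\|}}
\newcommand{\Eperp}{E^\perp}
\newcommand{\pipar}{\pi^{\|}}
\newcommand{\piperp}{\pi^\perp}
\newcommand{\NS}{N\!S}
\newcommand{\uA}{\underline A}
\newcommand{\uT}{\underline T}
\newcommand{\sm}{\smallsetminus}

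\begin{document}
\title[Cohomology of rational projection patterns]{Chambers, nerves and the cohomology of rational projection method patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"ahler, Hunton and Kellendonk showed that the integral cohomology of a rational projection method pattern is determined by the inclusion of a finite arrangement of subtori $\bA$ in a torus $\bT$. We give a short proof, working from the definition of the pattern space. Small cubes in $\bT$, cut along singular hyperplanes, have the same nerve in the pattern space as in the torus, and one partition of unity contracts the cuts onto $\bA$. The proof uses no group homology, spectral sequences or approximating spaces other than these nerves and open subsets of $\bT$. It also identifies the cup product and the map induced by the torus parametrisation.
\end{abstract}

\maketitle
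\tableofcontents

\section{Introduction}
This paper concerns the topology of the aperiodic point patterns obtained by cutting an $N$-dimensional lattice with a strip and projecting to a $d$-dimensional subspace. Such patterns are the usual models for quasicrystals. Each has an associated compact space $\Omega$ of locally indistinguishable patterns, with a natural map $\mu\colon\Omega\to\bT$ to the $N$-torus, and the \v Cech cohomology of $\Omega$ is one of its basic invariants.

For the class of {\em rational\/} projection patterns, which includes the Penrose, Ammann--Beenker and standard icosahedral examples, G\"ahler, Hunton and Kellendonk \cite{GHK} reduced this invariant to a finite problem. The faces of the acceptance window give rise to a finite union of subtori $\bA\subset\bT$, and their main result \cite[Theorem 4.9, Corollary 4.10]{GHK} is an exact sequence
\begin{equation}\label{LES}
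\cdots\to H_r(\bA)\stackrel{\alpha_*}{\longrightarrow}H_r(\bT)\stackrel{m_*}{\longrightarrow}H^{N-r}(\Omega)\longrightarrow H_{r-1}(\bA)\to\cdots
\end{equation}
with integer coefficients, where $\alpha$ is the inclusion. Our purpose is to give a simpler proof of it.

We know of two earlier routes to such a sequence. That of \cite{GHK} starts from the identification of $H^*(\Omega)$ with a group homology, due to Forrest, Hunton and Kellendonk \cite{FHKcmp,FHKmem}. It resolves the coefficient module by polyhedral chains, and passes to $\bA$ by comparing first two Mayer--Vietoris and then two Serre spectral sequences. The other, and the closer to ours, is due to Kalugin \cite{Kal}, who treats subtori of codimension two. He thickens the boundary of the window in the physical direction, completes each complement in its inner metric, and proves that $\Omega$ is homeomorphic to the inverse limit of the completions. An appendix then shows that three families of maps between these spaces are eventually homotopy equivalences, and duality finishes the argument.

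From Kalugin we take the idea of thickening, the use of the complement $\bT\sm\bA$, and the final appeal to duality. His argument gives information at the level of homotopy, which we do not pursue. For cohomology, the completions, their inverse limit and the stabilisation argument can be replaced by two observations. First, if small cubes are cut along singular hyperplanes, the resulting convex pieces define open sets both in $\bT$ and in $\Omega$, and the two families have the same nerve, because both spaces contain the nonsingular points densely. Second, thickened subspaces which meet already meet before thickening, so that averaging their common points contracts the thickened arrangement onto $\bA$. The convex pieces are local versions of the cut regions of \cite{FHKmem,Jul,KW1}, and the averaging is the standard device from the theory of convex selections \cite{Mic}.

In Section \ref{SecPat} we fix notation and show that the pattern distinguishes the two sides of a singular hyperplane. Section \ref{SecCh} proves the two observations. In Section \ref{SecMain} we deduce (\ref{LES}), together with the ring structure and the identification of $m_*$ with $\mu^*$, which is only outlined in \cite{GHK}. Apart from the compactness of $\Omega$ and the existence of $\mu$, we quote only textbook topology. The Appendix is not used in this proof. It shows that the subtori can always be positioned as the theorem requires, and it recovers the group homology form of the result.

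\section{Rational patterns and their spaces}\label{SecPat}
We follow the notation of \cite{GHK}, and cite that paper by the numbering of its arXiv version.

\begin{definition}
A {\em cut and project scheme\/} is a real vector space $E=\Epar\oplus\Eperp$ of dimension $N=d+n$, where $d=\dim\Epar$ and $n=\dim\Eperp$ are positive, together with a lattice $\Gamma\subset E$ and a {\em window\/} $K\subset\Eperp$. The projections $\pipar$ and $\piperp$ are assumed injective on $\Gamma$, with dense images. The window is a finite union of compact $n$-dimensional polyhedra, and its boundary is a finite union of $(n-1)$-dimensional {\em faces}. For $x\in E$ put
$$P_x=\{\pipar(x+\gamma)\mid\gamma\in\Gamma,\ \piperp(x+\gamma)\in K\}.$$
\end{definition}

Write $\Gamma^\perp=\piperp(\Gamma)$ and let $q\colon E\to\bT=E/\Gamma$ be the quotient map. We use the maximum norm with respect to a basis of $\Gamma$, and $B_r$ denotes the closed ball of radius $r$ about $0$ in $\Epar$. The {\em singular set\/} is $S=\Epar+\Gamma+\partial K$. Its complement $\NS$ is dense, since $S$ has measure zero.

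\begin{definition}
Two patterns $P$ and $Q$ are {\em $\epsilon$-close\/} if $P-u$ and $Q-v$ agree on $B_{1/\epsilon}$ for some $u,v\in B_\epsilon$. This is the uniform structure of the usual pattern metric, and the {\em pattern space\/} $\Omega$ is the completion of $\{P_x\mid x\in\NS\}$ in that metric.
\end{definition}

It is standard that $\Omega$ is compact and that $P_x\mapsto q(x)$ extends to a continuous map $\mu\colon\Omega\to\bT$; see \cite[Chapter I]{FHKmem} or \cite{Sch}. Cohomology of $\Omega$ means \v Cech cohomology.

The {\em singular hyperplanes\/} of $\Eperp$ are the $\Gamma^\perp$-translates of the affine spans of the faces. Let $\W$ consist of one such span from each orbit. The scheme is {\em almost canonical\/} if the span of each face $f$ is contained in $f+\Gamma^\perp$. An affine subspace of $E$ is {\em rational\/} if its direction space is spanned by vectors of $\Gamma$.

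\begin{definition}\label{DefRat}
An almost canonical scheme is {\em rational\/} if $\nu=N/n$ is an integer and each $W\in\W$ is the image under $\piperp$ of a rational affine subspace of dimension $N-\nu$, called a {\em lift\/} of $W$. Let $\D$ consist of one lift of each $W\in\W$, and let $\RR$ be the set of all $\Gamma$-translates of members of $\D$. The lifts are {\em compatible\/} if
\begin{equation}\label{compat}
\bigcap_i\piperp(D_i)\neq\emptyset\quad\Longrightarrow\quad\bigcap_i D_i\neq\emptyset
\end{equation}
for every finite family of $D_i\in\RR$. Put $R=\bigcup_{D\in\RR}D$ and $\bA=q(R)$.
\end{definition}

\begin{remark}\label{RemDef}
Definition 4.2 of \cite{GHK} also prescribes the dimensions of intersections of lifts, which we shall not need. Condition (\ref{compat}) is not displayed in that definition, but it is required of the lifts in \cite[Remark 4.5]{GHK} and is used in the proof of \cite[Lemma 4.6]{GHK}. It cannot be omitted (Example \ref{ExAB}). It excludes no pattern, since every rational scheme has compatible lifts (Proposition \ref{PropLift}).
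\end{remark}

Until the Appendix we fix a rational scheme with compatible lifts. For $D\in\RR$ let $H_D=D+\Epar$, a hyperplane in $E$. As the scheme is almost canonical, $S$ is the union of the $H_D$. As the lifts are rational, $\bA$ is a finite union of $(N-\nu)$-tori, and a bounded set meets only finitely many members of $\RR$.

Koivusalo and Walton \cite{KW1} showed that the almost canonical condition alone does not allow one to pass between patterns and regions cut out by hyperplanes. The next lemma derives a form of their {\em quasicanonical\/} condition from rationality.

\begin{lemma}\label{LemHalf}
Let $D\in\RR$ and $x\in H_D$. There are $\gamma\in\Gamma$ and a closed half-space $H^+$ bounded by $H_D$ such that, for all $y$ near $x$, we have $\piperp(y+\gamma)\in K$ if and only if $y\in H^+$.
\end{lemma}

\begin{proof}
After a lattice translation, $W=\piperp(D)$ belongs to $\W$ and so is the span of a face. Let $V_1$ be its direction space. Since $K$ is bounded, there are direction spaces $V_2,\dots,V_n$ of members of $\W$ with $V_1\cap\dots\cap V_n=0$. The lines $L_j=\bigcap_{i\neq j}V_i$, for $2\leqslant j\leqslant n$, span $V_1$. The direction spaces of the $n-1$ lifts with $i\neq j$ meet in a rational subspace of dimension at least $N-(n-1)\nu=\nu\geqslant2$, whose lattice points project injectively into $L_j$. A subgroup of a line of rank at least two is dense. Hence $\Gamma^\perp\cap V_1$ is dense in $V_1$.

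Near a generic point of the face, $K$ coincides with a closed half-space bounded by $W$. The points with this property form a nonempty open subset of $W$, so we may choose $\gamma$ with $\piperp(x+\gamma)$ in that subset.
\end{proof}

\begin{lemma}\label{LemSep}
Suppose that $y_i,z_i\in\NS$ converge to the same point $x\in E$, and that for some $D\in\RR$ the points $y_i$ and $z_i$ lie on opposite sides of $H_D$ for all $i$. Then $P_{y_i}$ and $P_{z_i}$ do not have a common limit in $\Omega$.
\end{lemma}

\begin{proof}
Necessarily $x\in H_D$. Take $\gamma$ as in Lemma \ref{LemHalf}. Passing to a subsequence and exchanging names, we may assume that $\piperp(y_i+\gamma)\in K$ and $\piperp(z_i+\gamma)\notin K$ for all $i$. The points $\pipar(y_i+\gamma)\in P_{y_i}$ tend to $p=\pipar(x+\gamma)$. If there were a common limit, there would also be points $\pipar(z_i+\gamma_i)\to p$ with $\gamma_i\in\Gamma$ and $\piperp(z_i+\gamma_i)\in K$. The $\gamma_i$ are then bounded, so constant along a subsequence. That constant has the same image under $\pipar$ as $\gamma$, so it equals $\gamma$, a contradiction.
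\end{proof}

\section{Thickenings and chambers}\label{SecCh}
\subsection{Thickening the arrangement}
For an integer $k\geqslant2$ and $D\in\RR$, put
$$D_k=\{x\in H_D\mid \operatorname{dist}(x,D)\leqslant k\},\qquad R_k=\bigcup_{D\in\RR}D_k,\qquad \bA_k=q(R_k).$$
The $D_k$ form a locally finite family of closed convex polyhedra, so $\bA_k$ is a compact subpolyhedron of $\bT$.

\begin{prop}\label{PropThick}
The inclusions $R\subset R_k$ and $\bA\subset\bA_k$ are homotopy equivalences.
\end{prop}

\begin{proof}
Let $x\in E$. Only finitely many $D\in\RR$ have $x\in D_k$, and their projections all contain $\piperp(x)$. By (\ref{compat}) they have a common point $p_x$; if there are no such $D$, take $p_x=x$. Choose an open ball $V_x$ about $x$, of radius less than $\frac12$, which meets only those $D_k$ that contain $x$. Make these choices $\Gamma$-equivariantly. A finite partition of unity on $\bT$ subordinate to the sets $q(V_x)$ lifts to a locally finite, $\Gamma$-equivariant partition of unity $(\phi_x)$ on $E$, with $\phi_x$ supported in $V_x$. Define
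$$c(y)=\sum_x\phi_x(y)\,p_x .$$
Then $c$ is continuous and $c(y+\gamma)=c(y)+\gamma$. If $y\in D_k$ and $\phi_x(y)\neq0$, then $x\in D_k$ and so $p_x\in D$. Thus $c(D_k)\subset D$. By convexity, the equivariant homotopy $(1-t)y+t\,c(y)$ preserves every $D$ and every $D_k$. So $c$ gives a homotopy inverse to each inclusion.
\end{proof}

\subsection{Two covers with one nerve}
A {\em $k$-cube\/} is an open ball in $E$ of radius $2^{-k}$ with centre in $2^{-k}\Gamma$. The $k$-cubes cover $E$ and form finitely many $\Gamma$-orbits, and each $(k+1)$-cube lies in a $k$-cube. Since $k\geqslant2$, each cube embeds in $\bT$ and meets at most one $\Gamma$-translate of any other.

\begin{definition}
Remove from a $k$-cube $U$ the finitely many hyperplanes $H_D$ for which $D_k$ meets $U$. The components of what remains are the {\em $k$-chambers\/} of $U$. We regard the cube as part of the data of a chamber, and let $O_k\subset\bT$ be the union of the images of all $k$-chambers.
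\end{definition}

Chambers are open and convex, and no $k$-chamber meets $R_k$. If $D_k$ meets $U$, then $U\cap H_D\subset D_{k+1}$, because $U$ has diameter less than $1$. So everything removed from $U$ lies in $R_{k+1}$, and
\begin{equation}\label{sandwich}
\bT\sm\bA_{k+1}\ \subset\ O_k\ \subset\ \bT\sm\bA_k .
\end{equation}
It also follows that a $(k+1)$-chamber contained in $U$, being connected and disjoint from $R_{k+1}$, lies in a single $k$-chamber of $U$.

The sets $q(C)$, indexed by the $\Gamma$-orbits of $k$-chambers $C$, form a finite open cover of $O_k$. Their nonempty intersections are homeomorphic to convex sets. Denote the nerve of this cover by $\NN_k$.

For a chamber $C$ of $U$, let $\widehat C$ be the closure of $\{P_y\mid y\in C\cap\NS\}$ in the open subset $\Omega_U=\mu^{-1}(q(U))$ of $\Omega$. This too depends only on the orbit of $C$.

\begin{prop}\label{PropNerve}
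The sets $\widehat C$, indexed by the orbits of $k$-chambers, form an open cover of $\Omega$ with nerve $\NN_k$. The mesh of this cover tends to $0$ as $k\to\infty$.
\end{prop}

\begin{proof}
The patterns $P_y$ with $y\in U\cap\NS$ are dense in $\Omega_U$, and each such $y$ lies in a chamber of $U$. So the finitely many relatively closed sets $\widehat C$ belonging to $U$ cover $\Omega_U$. They are disjoint. Indeed, a point $\omega$ in two of them would be a common limit of $P_{y_i}$ and $P_{z_i}$, with $y_i$ and $z_i$ in two different chambers of $U$. By continuity of $\mu$, both $y_i$ and $z_i$ would tend to the point of $U$ over $\mu(\omega)$, contradicting Lemma \ref{LemSep}. Hence each $\widehat C$ is open, and for $y\in\NS$ we have
$$P_y\in\widehat C\iff q(y)\in q(C).$$
The $P_y$ are dense in $\Omega$ and the $q(y)$ are dense in $\bT$. So a family of the open sets $\widehat C$ has a common point exactly when the corresponding $q(C)$ do, and the nerves agree.

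Now fix $r\geqslant1$. The set $B_{r+1}+\partial K$ is bounded and lies in finitely many $H_D$, so it lies in $R_k$ for large $k$. Take $k$ also so large that any two points $y,z$ of a $k$-cube satisfy $\pipar(y-z)\in B_{1/r}$. Let $y,z\in\NS$ lie in one $k$-chamber $C$, and suppose that $\pipar(y+\gamma)\in B_r$. The segment from $y+\gamma$ to $z+\gamma$ lies over $B_{r+1}$, and it misses $R_k$ because it lies in the chamber $C+\gamma$. Its image in $\Eperp$ therefore misses $\partial K$, so $\piperp(y+\gamma)\in K$ if and only if $\piperp(z+\gamma)\in K$. Thus $P_y$ and $P_z+\pipar(y-z)$ agree on $B_r$, and $P_y$ and $P_z$ are $\frac1r$-close. Taking closures gives the statement about the mesh.
\end{proof}

\section{The cohomology of the pattern space}\label{SecMain}
We use three standard facts, with coefficients in any commutative ring.
\begin{enumerate}
\item[(A)] A finite open cover of a metric space gives a map to its nerve, unique up to homotopy and compatible up to homotopy with refinement. For a sequence of successive refinements of a compact metric space with mesh tending to $0$, these maps identify its \v Cech cohomology with the direct limit of the cohomology of the nerves \cite[Chapters IX, X]{ES}.
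\item[(B)] If all nonempty intersections of the cover are contractible, the map to the nerve is a homotopy equivalence \cite[Section 4.G]{Hat}.
\item[(C)] For compact subpolyhedra $X\subset\bT$ there are isomorphisms $H^{N-r}(\bT\sm X)\cong H_r(\bT,X)$, natural for inclusions and equal to Poincar\'e duality when $X=\emptyset$. This is \cite[Theorem VI.8.3]{Bre}, applied to the complement of an open regular neighbourhood of $X$.
\end{enumerate}

\begin{theorem}\label{Main}
For a rational scheme with compatible lifts, and coefficients in any commutative ring, there is a ring isomorphism
$$H^*(\Omega)\cong H^*(\bT\sm\bA)$$
under which $\mu^*$ becomes restriction from $\bT$. Consequently
$$H^{N-r}(\Omega)\cong H_r(\bT,\bA),$$
and there is an exact sequence {\rm(\ref{LES})} in which $m_*$ is Poincar\'e duality followed by $\mu^*$.
\end{theorem}

\begin{proof}
For each orbit of $(k+1)$-chambers, represented by a chamber $C'$ of $U'$, choose a $k$-cube $U\supset U'$, and let $C$ be the chamber of $U$ containing $C'$. Then $q(C')\subset q(C)$ and $\widehat{C'}\subset\widehat C$. So one simplicial map $\NN_{k+1}\to\NN_k$ is a refinement map for both sequences of covers. We obtain ring isomorphisms
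$$H^*(\Omega)\ \cong\ \varinjlim H^*(\NN_k)\ \cong\ \varinjlim H^*(O_k)\ \cong\ \varinjlim H^*(\bT\sm\bA_k)\ \cong\ H^*(\bT\sm\bA).$$
The first comes from (A) and Proposition \ref{PropNerve}, the second from (B), and the third from (\ref{sandwich}). For the fourth, (C) identifies each restriction $H^{N-r}(\bT\sm\bA)\to H^{N-r}(\bT\sm\bA_k)$ with the map $H_r(\bT,\bA)\to H_r(\bT,\bA_k)$, which is an isomorphism by Proposition \ref{PropThick}.

To identify $\mu^*$, let $\mathcal Q_k$ be the nerve of the cover of $\bT$ by the images of the $k$-cubes. Sending a chamber to its cube defines a simplicial map $\NN_k\to\mathcal Q_k$. Since $\mu(\widehat C)$ and $q(C)$ both lie in $q(U)$, the diagram
$$\begin{array}{ccccc}
\Omega&\longrightarrow&\NN_k&\longleftarrow&O_k\\
{\scriptstyle\mu}\big\downarrow\phantom{\scriptstyle\mu}&&\big\downarrow&&\big\downarrow\\
\bT&\longrightarrow&\mathcal Q_k&\longleftarrow&\bT
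\end{array}$$
commutes up to homotopy. The two lower arrows are the same map, a homotopy equivalence by (B). So $\mu^*$ corresponds to restriction.

Finally, (C) turns restriction from $\bT$ to $\bT\sm\bA$ into the map $H_r(\bT)\to H_r(\bT,\bA)$, and (\ref{LES}) is the homology sequence of the pair $(\bT,\bA)$.
\end{proof}

The consequences drawn in \cite[Corollaries 4.12--4.14]{GHK} follow as they do there.

\begin{cor}
The integral cohomology of $\Omega$ is finitely generated, and $\mu^*\colon H^s(\bT)\to H^s(\Omega)$ is an isomorphism for $s<\nu-1$. Let $s_r$ be the rank of the kernel of $\alpha^*\colon H^r(\bT)\to H^r(\bA)$, and let $f_r$ and $\mathcal T_r$ be the rank and the torsion subgroup of its cokernel. Then
$$H^{N-r}(\Omega)\cong\Z^{f_{r-1}+s_r}\oplus\mathcal T_r .$$
\end{cor}

\begin{proof}
The first two claims hold because $(\bT,\bA)$ is a pair of finite complexes and $\dim\bA=N-\nu$. As $H^*(\bT)$ is free, the cohomology sequence of the pair gives $H^r(\bT,\bA)\cong\Z^{f_{r-1}+s_r}\oplus\mathcal T_{r-1}$. The universal coefficient theorem then gives $H_r(\bT,\bA)$.
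\end{proof}

Explicit calculations from this point on may be found in \cite{GHK,Kal}. For integral methods that apply to an arbitrary arrangement of subtori, see Gorinov and Zakharov \cite{GZ}.

\section{Appendix: compatible lifts and group homology}
\subsection{The choice of lifts}
We justify the two assertions at the end of Remark \ref{RemDef}.

\begin{example}\label{ExAB}
For the Ammann--Beenker scheme \cite[Example 4.4]{GHK}, $\bA$ consists of four pairwise transverse $2$-tori in a $4$-torus, with one quadruple point and two double points \cite{Kal}. Hence $\chi(\bA)=-5$. Translate one lift by a small generic vector of $\Epar$. This changes neither the pattern nor the rationality and dimension conditions of \cite[Definition 4.2]{GHK}. But the quadruple point splits into a triple point and three double points, so that $\chi(\bA)=-7$. The sequence (\ref{LES}) cannot be exact for both choices.
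\end{example}

\begin{prop}\label{PropLift}
Suppose that $\nu=N/n$ is an integer and that the stabiliser in $\Gamma^\perp$ of each $W\in\W$ has rank at least $N-\nu$. Then compatible lifts exist. In particular, every rational scheme has compatible lifts.
\end{prop}

\begin{proof}
Let $M=\Q\Gamma^\perp$. Identify $E$ with $M\otimes_\Q\R$, so that $\piperp(m\otimes t)=tm$. Write each $W\in\W$ as $\{\ell=t_W\}$ for a linear form $\ell$ on $\Eperp$. By hypothesis $\dim_\Q\ell(M)\leqslant\nu$. Take $n$ independent forms among these as coordinates $x_1,\dots,x_n$, and put $M_j=x_j(M)$. Since $M\subset M_1\times\dots\times M_n$ and $\dim_\Q M=n\nu$, this inclusion is an equality and each $M_j$ has dimension $\nu$. For any one of our forms $\ell=\sum a_jx_j$, the space $\ell(M)=\sum a_jM_j$ has dimension at most $\nu$, so
\begin{equation}\label{scal}
\ell(M)=a_jM_j\qquad\mbox{whenever }a_j\neq0 .
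\end{equation}

For each $\nu$-dimensional $\Q$-subspace $L\subset\R$ we construct an additive section $\sigma_L\colon\R\to L\otimes_\Q\R$ of the multiplication map, satisfying
\begin{equation}\label{sect}
\sigma_L(l)=l\otimes1\quad(l\in L),\qquad\sigma_{aL}(at)=(a\otimes1)\sigma_L(t)\quad(a\in\R^\times,\ t\in\R).
\end{equation}
Choose one $L$ in each $\R^\times$-orbit. The ring $F=\{a\in\R\mid aL\subset L\}$ is a field, since $aL=L$ for nonzero $a\in F$. Let $F$ act on the first factor of $L\otimes_\Q\R$. Multiplication is then an $F$-linear surjection onto $\R$, and its section $l\mapsto l\otimes1$ over $L$ extends to an $F$-linear section $\sigma_L$ over $\R$. The second formula of (\ref{sect}) defines $\sigma_{aL}$, unambiguously by $F$-linearity.

Define $\sigma\colon\Eperp\to E=\bigoplus_jM_j\otimes_\Q\R$ by $\sigma(x)=(\sigma_{M_j}(x_j))_j$. This is an additive section of $\piperp$, and $\sigma(\piperp\gamma)=\gamma$ for $\gamma\in\Gamma$. For $W=\{\ell=t_W\}$ and $L=\ell(M)$, equations (\ref{scal}) and (\ref{sect}) give $(\ell\otimes1)\sigma(x)=\sigma_L(\ell(x))$. Hence
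$$D=\{e\in E\mid(\ell\otimes1)(e)=\sigma_L(t_W)\}$$
contains $\sigma(W)$. It is rational of codimension $\nu$ and projects into $W$, so it is a lift of $W$. Moreover $D+\gamma$ contains $\sigma(W+\piperp\gamma)$. Thus if the projections of some members of $\RR$ contain a point $w$, those members all contain $\sigma(w)$.
\end{proof}

\begin{remark}
Splittings of $M$ like the one above are familiar from the study of schemes of low complexity; compare \cite{FHKmem,KW2}. By \cite[Theorem 2.10]{GHK}, the hypothesis of the proposition holds whenever there are finitely many orbits of $0$-dimensional singular spaces. So the lifts whose existence is left open in \cite[Remark 4.5]{GHK} always exist.
\end{remark}

\subsection{The group homology form}
Each locally finite family of singular hyperplanes with bounded complementary regions makes $\Eperp$ a cell complex, whose $(n-1)$-skeleton is the union of the family. Let $\uT_*$ be the direct limit of the cellular chain complexes over all such families, and let $\uA_*$ be its subcomplex in degrees less than $n$. These are the $\Z\Gamma$-complexes of \cite[Section 3]{GHK}. We have not needed them, but they are used in the calculations of that paper, and its Theorem 4.9 also follows from Proposition \ref{PropThick}.

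\begin{prop}
For a rational scheme with compatible lifts, there are isomorphisms $H_*(\bA)\cong H_*(\Gamma;\uA_*)$ and $H_*(\bT)\cong H_*(\Gamma;\uT_*)$ which carry $\alpha_*$ to the map induced by $\uA_*\subset\uT_*$.
\end{prop}

\begin{proof}
Write $\CC(Y)$ for the complex of finite integral polyhedral chains supported in $Y$, taken up to subdivision. When $Y$ is a polyhedron this computes $H_*(Y)$. A simplex contained in a countable union of hyperplanes lies in one of them. So each chain in $\CC(S)$ is supported in finitely many $H_D$, and $\CC(S)=\bigcup_k\CC(R_k)$. Consider the maps of pairs of $\Z\Gamma$-complexes
$$(\CC(E),\CC(R))\subset(\CC(E),\CC(S))\stackrel{\piperp}{\longrightarrow}(\CC(\Eperp),\CC(\piperp S))\supset(\uT_*,\uA_*).$$
Each is a homology isomorphism on both members of the pair, as one sees by taking direct limits. For the first use Proposition \ref{PropThick}. For the second, a finite union of the $H_D$ is the product of its projection with $\Epar$. For the third, cellular chains compute homology, and every finite set of singular hyperplanes lies in a family of the kind above.

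All three maps therefore induce isomorphisms in $H_*(\Gamma;-)$. The left hand pair may be replaced by the simplicial chains of a $\Gamma$-periodic triangulation of $(E,R)$. These are complexes of free $\Z\Gamma$-modules, and their coinvariants are the cellular chains of $\bT$ and $\bA$.
\end{proof}

\end{document}
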